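\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand\pn[1]{{\mathbb P}^{#1}}
\newcommand\cg{\mathop{\rm cov.gon}\nolimits}
\newcommand\sC{{\cal C}}
\newcommand\sD{{\cal D}}
\newcommand\sE{{\cal E}}
\newcommand\sI{{\cal I}}
\newcommand\sJ{{\cal J}}
\newcommand\sK{{\cal K}}
\newcommand\sN{{\cal N}}
\newcommand\sO{{\cal O}}
\newcommand\sT{{\cal T}}
\newcommand\sX{{\cal X}}
\newcommand\proof{\noindent{\bf Proof.\ }}
\newcommand\qed{\hspace*{\fill}Q.E.D.\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{pargrph}[theorem]{}
\newenvironment{para}[1]{\begin{pargrph}{\bf #1.}\ \rm}{\end{pargrph}}

\begin{document}

\title{The Covering Gonality of Very General Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}
Let $X\subset\pn{n+1}$ be a very general complex hypersurface of dimension
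$n\ge2$ and degree $d\ge n+2$. Its {\em covering gonality}, $\cg(X)$, is the
least integer $c$ such that a general point of $X$ lies on an irreducible
curve in $X$ whose normalization has a map of degree $c$ to $\pn1$. One way
to produce such maps is to project a plane section of $X$ from a multiple
point. Counting constants suggests that the best multiplicity available is
$$e(n):=\max\{e\in{\mathbb N} : e(e+1)\le4n\}
=\left\lfloor\frac{\sqrt{16n+1}-1}{2}\right\rfloor .$$

The subject goes back to Noether's theorem that a smooth plane curve has
gonality $d-1$. For surfaces Lopez and Pirola \cite{LP} found the value
$d-2$. Bastianelli, De Poi, Ein, Lazarsfeld and Ullery \cite{BDELU} proved
that $\cg(X)\ge d-n$ in all dimensions. The closest earlier work is that of
Bastianelli, Ciliberto, Flamini and Supino \cite{BCFS}. They showed that
$\cg(X)=d-e(n)$ if $d\ge2n+2$ and $2n+1$ is not a triangular number. In the
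infinitely many {\em exceptional dimensions} $n=7,10,22,27,\ldots$, where
$2n+1$ is triangular, their upper and lower bounds differ by one. Their
argument starts from the collinearity of the fibers of the gonality map,
which the Cayley--Bacharach condition forces only when $d$ is about $2n$ or
larger.

\medskip
\noindent{\bf Problem.} Determine $\cg(X)$ in the exceptional dimensions, and
for degrees below $2n+2$.
\medskip

Our main result, Theorem (\ref{Main}), says that in every dimension
$$\cg(X)=d-e(n)\qquad\mbox{if }\ d\ge2n\ \mbox{ or }\ d-5\sqrt d\ge n+2 .$$
Thus the formula has no exceptional dimensions, and it holds from degree
$n+5\sqrt n+O(1)$ on. In the $O(\sqrt n)$ remaining degrees we do not
determine $\cg(X)$, but we show that it is at least
$\min\{d-e(n),(d-n-2)^2/25\}$.

In \S\ref{Background} we collect facts on curves in surfaces and on
Cayley--Bacharach sets. Lemma (\ref{Curve}), which finds a curve of low degree
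meeting such a set, follows the method of Bigatti, Geramita and Migliore
\cite{BGM}.

In \S\ref{General} we spread a covering family over the space of all
hypersurfaces. We then attach to it a sheaf of first order deformations of
the equation of $X$, defined on the target line of the gonality map. This is
a form of the variational method of Clemens \cite{Cl}, Ein \cite{Ein} and
Voisin \cite{V}.

In \S\ref{Examples} we show that the plane sections used in \cite{BCFS} give
$\cg(X)\le d-e(n)$ for all $d\ge n+2$.

In \S\ref{Nonlinear} we prove collinearity for $d<2n$. The curves through the
fibers sweep out a surface. The deformation sheaf forces the intersection of
this surface with $X$ to have nearly maximal geometric genus, and by the
Hodge index theorem this is possible only if the curves are lines.

In \S\ref{Linear} we carry out the same computation for lines with exact
constants, which leaves one borderline case. In \S\ref{Exceptional} we exclude
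that case by means of a family of planes coming from the most negative summand
of a kernel bundle. The use of such an auxiliary family is modeled on Voisin
\cite{V}, Clemens and Ran \cite{CR}, and Coskun and Riedl \cite{CoR}.

\section{Background material}\label{Background}

\begin{para}{Notation}
The ground field is ${\mathbb C}$. We write $\pn{n+1}$ as the space of lines
in a vector space $V$, and put
$$r:=d-n-2\ge0,\qquad S:={\rm Sym}^dV^* .$$
For $F\in S$ let $X_F$ be its zero locus. If $X_F$ is smooth, its canonical
bundle is $\sO(r)$, so it is not uniruled. The universal hypersurface
$\sX\subset S\times\pn{n+1}$ has dimension $\dim S+n$. On a variety mapping
to $\pn1\times\pn m$ we denote by $A$ and $H$ the pullbacks of the hyperplane
classes of the first and second factors.
\end{para}

\begin{para}{Bundles on the line}\label{Bundles}
Let $\sE$ be a vector bundle on $\pn1$. It is spanned if and only if
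$h^1(\sE(-1))=0$. Let $\sE'\subset\sE$ be a subsheaf of corank $b$.
\begin{enumerate}
\item We have $\deg\sE'=\chi(\sE'(-1))\le h^0(\sE(-1))$.
\item If $\sE(m)$ is spanned, then $\deg(\sE/\sE')\ge-bm$, and hence
$\deg\sE'\le\deg\sE+bm$.
\end{enumerate}
\end{para}

\begin{lemma}\label{Genus}
Let $\overline R\subset\pn1\times\pn2$ be an integral surface with
$H^2=\sigma>0$ and $H\cdot A=k>0$. Let $D$ be an integral curve of geometric
genus $g$ on its normalization $R'$, not lying over the singular locus of
$\overline R$. Put $\eta=H\cdot D/\sigma$ and $\gamma=A\cdot D/k$. Then
$$2g-2\le\sigma(2\gamma\eta-\gamma^2)+(k-3)H\cdot D+(\sigma-2)A\cdot D .$$
\end{lemma}
\proof We use Mumford's intersection pairing on the normal surface $R'$
\cite{Mum}. Adjunction on the minimal resolution gives
$2g-2\le(K_{R'}+D)\cdot D$. The divisor $K_{R'}$ is $(k-3)H+(\sigma-2)A$ minus
the conductor, which is effective and does not contain $D$. The span of $H$
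and $A$ has signature $(1,1)$. By the Hodge index theorem, $D^2$ is at most
the square of the orthogonal projection of $D$ to this span, and that square
is $\sigma(2\gamma\eta-\gamma^2)$.\qed

\begin{para}{Cayley--Bacharach sets}\label{CB}
A set $\Gamma$ of $c>0$ points, with chosen homogeneous coordinates, satisfies
${\rm CB}(r)$ if there are nonzero constants $w_x$ such that
$\sum_{x\in\Gamma}w_xG(x)=0$ for all forms $G$ of degree $r$. Since $r+1$
points impose independent conditions in degree $r$, this implies $c\ge r+2$.
If $r\ge1$ and $c\le2r+1$, then $\Gamma$ lies on a line
\cite[Lemma 2.4]{BCD}.
\end{para}

\begin{lemma}\label{Curve}
Let $\Gamma$ be a set of $c$ points satisfying ${\rm CB}(r)$, with
$25c\le r^2$. There is an integer $i$, depending only on the Hilbert function
of $\Gamma$, such that the base locus of the forms of degree $i$ through
$\Gamma$ has dimension one. The union of its one-dimensional components meets
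$\Gamma$, and the degree $k$ of this reduced curve satisfies
\begin{equation}\label{kbounds}
20k\le r,\qquad 2k^2\le c,\qquad\mbox{and }\ 48k\le c\ \mbox{ if }k\ge2 .
\end{equation}
\end{lemma}
\proof Since $c\ge r+2$ we have $r>25$. Let $H_\Gamma$ be the Hilbert
function, $\delta_j=H_\Gamma(j)-H_\Gamma(j-1)$, and $m=\lfloor r/2\rfloor$. The
restrictions to $\Gamma$ of the forms of degrees $m$ and $r-m$ are orthogonal
for the nondegenerate pairing with weights $w_x$. Hence $2H_\Gamma(m)\le c$.
In particular $\delta_j\ge1$ for $0\le j\le m$.

Call an integer $k$ a {\em plateau} if $\delta_i=\delta_{i+1}=k$ for some $i$
with $k\le i<m$. Suppose that $1\le K\le(m+2)/2$ and that no plateau is
smaller than $K$. If $\delta_j\le j$, the sequence $\delta$ is nonincreasing
from $j$ on, by Macaulay's theorem \cite[\S4.2]{BH}. If also $\delta_j<K$, it
is strictly decreasing between $j$ and $m$. Therefore
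$\delta_j\ge\min\{j+1,K,m+1-j\}$ for $0\le j\le m$. Summing over $j$ gives
\begin{equation}\label{plateau}
c\ge2K(m+2-K)\ge K(r+3-2K).
\end{equation}
For $K=\lfloor r/20\rfloor+1$ the right side exceeds $9r^2/200>r^2/25$. So a
plateau exists, and the least one, $k$, satisfies $20k\le r$. Taking $K=k$ in
(\ref{plateau}) gives $c\ge k(18k+3)$. If $k=2$ it also gives
$r^2\ge25c\ge50(r-1)$, so that $r\ge49$ and $c\ge96$. Thus (\ref{kbounds})
holds for $k$, and hence for every smaller positive integer.

Let $i$ be an index at which this plateau occurs. Let $J$ be the ideal
generated by the forms of degree at most $i$ through $\Gamma$, and let $l$ be
a general linear form. By Gotzmann's persistence theorem \cite[\S4.3]{BH}, the
quotient by $J+(l)$ has dimension $k$ in every degree $j\ge i$. So $J$ defines
a scheme of dimension one and degree $k$, whose Hilbert function is at most
$c+k(j-i)$ for $j\ge i$. A curve of degree $k$, reduced or not, has arithmetic
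genus at most $\binom{k-1}2$. If $\Gamma$ missed the one-dimensional part,
this Hilbert function would therefore be at least $c+kj+1-\binom{k-1}2$ for
large $j$. This is impossible, since $i\ge k$.\qed

\section{Some general results for covering families}\label{General}

\begin{para}{General set-up}\label{SetUp}
Let $c$ be the covering gonality of the very general hypersurface. Curves with
a map to $\pn1$ and a map to $\pn{n+1}$ form countably many algebraic
families. Hence there are a smooth variety $T$, a dominant morphism $T\to S$,
$t\mapsto F_t$, a smooth family $\sC\to T$ of connected projective curves, and
morphisms
$$q:\sC\to B:=T\times\pn1,\qquad f:\sC\to\sX ,$$
over $T$ and $S$ respectively, with the following properties. The map $q$ is
finite of degree $c$. The map $f$ is dominant, and it is birational onto its
image on each curve $\sC_t$. For $b=(t,s)\in B$ we put $F_b=F_t$ and
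$\Gamma_b=f(q^{-1}(b))\subset X_{F_b}$.

We may replace $T$ by any variety \'etale over it, and we do so without
comment. In particular a rational map from $B$ to a projective variety may be
assumed to be a morphism, since its indeterminacy locus has codimension at
least two and so does not dominate $T$. In \S\ref{Linear} and
\S\ref{Exceptional} we also replace $T$ by $GL(V)\times T$. There all
constructions are made on the second factor and extended by the group action,
so that they are equivariant.

In each argument we fix a general $t\in T$ and write $F=F_t$, $C=\sC_t$ and
$\pn1=\{t\}\times\pn1$. A property of the general point of $B$ then holds at
the general point of $\pn1$.
\end{para}

The next lemma is standard; compare \cite{BCD,BDELU}.

\begin{lemma}\label{Cover}
For general $b$, the set $\Gamma_b$ consists of $c$ points and satisfies
${\rm CB}(r)$. The general member of any family of integral curves covering
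$X_F$, of degree $h$ and geometric genus $g$, satisfies $2g-2\ge rh$ and
$h\ge r+3$.
\end{lemma}
\proof Cut the parameter space down to a general smooth $T'$ of dimension
$n-1$ lying over $F$, so that the map from the total space to $X_F$ is
dominant and generically finite. The ramification formula gives $2g-2\ge rh$.
Since $2g-2\le h(h-3)$, we get $h\ge r+3$.

Let $\omega$ be a holomorphic $n$-form on $X_F$. The trace of $f^*\omega$
under $q$ is a holomorphic $n$-form on $T'\times\pn1$, and hence is zero.
Evaluating it at a point over which $q$ and $f$ are \'etale gives
${\rm CB}(r)$.\qed

\begin{para}{The deformation sheaf}\label{Sheaf}
Let $\varphi:B\to Y$ be a morphism to a smooth projective variety. Consider
the map of bundles on $\pn1$
$$(dF,d\varphi):T_B|_{\pn1}=\sO^{\dim T}\oplus\sO(2)\longrightarrow
(S\otimes\sO)\oplus\varphi^*T_Y .$$
Let $\sT$ be its image, and let $\sK:=\sT\cap(S\otimes\sO)$. Thus $\sK$ is the
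image of $\ker d\varphi$ under $dF$. It consists of the first order changes
of $F$ that occur in the family while $\varphi$ stays fixed. There is an exact
sequence
\begin{equation}\label{seq}
0\to\sK\to\sT\to{\rm Im}(d\varphi)\to0 .
\end{equation}
\end{para}

\begin{lemma}\label{Degree}
Let $\sK\subset S\otimes\sO$ be as in {\rm(\ref{Sheaf})}.
\begin{enumerate}
\item Let $Y$ be a projective space, let $\rho=\dim\varphi(B)$, and let
$\sigma$ be the degree of $\varphi^*\sO(1)$ on $\pn1$. Then $\sK$ has corank
at most $\rho$, and $\deg\sK\ge-(\rho+1)\sigma$.
\item Let $Y$ be a variety of flags in $\pn{n+1}$, one of whose members is a
line. Assume that $\varphi$ is $GL(V)$-equivariant and that the line of
$\varphi(b)$ contains $\Gamma_b$. Then $\sK$ has corank at most $\dim Y-n$,
and $\deg\sK>-\deg\varphi^*T_Y$.
\end{enumerate}
\end{lemma}
\proof The bundle $\sT$ is spanned. Its rank is the dimension of the image of
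$B$ in $S\times Y$, which is at least $\dim S$.

In case 1), the Euler sequence shows that a subsheaf of rank $\rho$ of
$\varphi^*T_Y$ has degree at most $(\rho+1)\sigma$. Now use (\ref{seq}).

In case 2), $d\varphi$ is surjective by equivariance. The general line of the
family is not contained in $X_{F_b}$, which is not uniruled, and the sets
$\Gamma_b$ sweep out $\sX$. Hence $\sT$ has rank at least $\dim S+n$. Since
$f(C)$ is not a line, $\varphi$ is nonconstant on $\pn1$. So $\sO(2)\to\sT$ is
nonzero and $\deg\sT>0$. Again (\ref{seq}) gives the result.\qed

\section{Examples}\label{Examples}

The following curves appear in \cite{BCFS}. We give a direct construction,
since we need them for small $d$ as well.

\begin{prop}\label{Upper}
Let $e=e(n)$. A general point of a general hypersurface $X$ of degree
$d\ge n+2$ lies on a plane section that has a point of multiplicity at least
$e$. Consequently $\cg(X)\le d-e$.
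\end{prop}
\proof Take affine coordinates $u,v,z_1,\ldots,z_{n-1}$, and let $p$ be the
point at infinity of the $u$-axis. Put $Q={\mathbb C}[u,v]/(u,v)^e$. For
$F\in S$, $(u_0,v_0)\in{\mathbb C}^2$ and $a,b\in{\mathbb C}^{n-1}$, consider
\begin{equation}\label{jet}
F(u+u_0,\,v+v_0,\,a+bv)\in Q .
\end{equation}
A zero of (\ref{jet}) gives a plane through $p$ on which $F$ has a point of
multiplicity at least $e$.

Let $F_0=u^e+v^e+\sum z_ig_i(u,v)$, with $\deg g_i<e$. Since $e<d$, this is an
element of $S$ vanishing at $p$. For $F=F_0$ the map (\ref{jet}) vanishes at
$(u_0,v_0,a,b)=0$, and the image of its derivative in these variables is
spanned by $u^{e-1}$, $v^{e-1}$, the $g_i$ and the $vg_i$. We claim that the
$g_i$ can be chosen so that this image is $Q$.

The space $Q'=Q/(u^{e-1},v^{e-1})$ has dimension $\binom{e+1}2-2\le2(n-1)$.
If $e=2$, take $g_1=1$. If $e\ge3$, multiplication by $v$ on $Q'$ has Jordan
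blocks of sizes $e-1,e-1,e-2,\ldots,2$. Cut them into strings $(x,vx)$ and
$(x,vx,v^2x)$. For a string of length two use the element $x$. For two strings
of length three, starting at $x$ and $y$, use $x$, $vx+y$ and $vy$. If one
string of length three is left over, use $x$ and $vx$. We have chosen
$\lceil\frac12\dim Q'\rceil\le n-1$ elements $g_i$, and the $g_i$ and $vg_i$
span $Q'$. This proves the claim.

By the implicit function theorem, (\ref{jet}) has a zero for every $F$ near
$F_0$, and in particular for those with $F(p)=0$. By constructibility and the
action of $GL(V)$, the required plane exists for a general $(F,p)\in\sX$.
Since $X_F$ is not uniruled, the plane is not contained in $X_F$, and a
component of the section through $p$ is not a line. Projection from the
multiple point has degree at most $d-e$ on that component.\qed

\section{The nonlinear case}\label{Nonlinear}

\begin{theorem}\label{Collinear}
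In the situation of {\rm(\ref{SetUp})}, assume that $d<2n$, $c\le d$ and
$25c\le r^2$. Then $\Gamma_b$ lies on a line for general $b$.
\end{theorem}
\proof The curves given by Lemma (\ref{Curve}) form an algebraic family over
an open subset of $B$. For general $t$ they sweep out a surface in
$\pn1\times\pn{n+1}$ which meets the image of $C$ in infinitely many points.
Choose an irreducible component $R$ containing that image. We may assume that
the surfaces $R$ form a family over $T$. Let $R_b$ denote the fiber over
$b\in B$, and put $k=H\cdot A\cdot R$ and $\sigma=H^2\cdot R$. For general $b$,
$R_b$ is a reduced curve of degree $k$ containing $\Gamma_b$, and
(\ref{kbounds}) holds. We assume $k\ge2$ and derive a contradiction.

By Lemma (\ref{Cover}), $X_F$ is not covered by curves of degree at most $k$.
Hence $\sigma>0$, and $F$ does not vanish identically on $R$.

\medskip\noindent{\em Step 1. Reduction to ternary forms.}
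Let $\varphi$ send $b$ to the Chow form of $R_b$. Its degree on $\pn1$ is
$\sigma$. The Chow variety of curves of degree $k\ge2$ in $\pn{n+1}$ has
dimension $\max\{2kn,\,3(n-1)+k(k+3)/2\}$ by \cite{EH}. As $k<r<n$, we have
$\rho:=\dim\varphi(B)\le2kn$.

Fix a general linear projection of $\pn{n+1}$ to $\pn2$. For general $t$ it
maps $R$ finitely and birationally onto a divisor
$\overline R\subset\pn1\times\pn2$ of bidegree $(\sigma,k)$, with fibers
$\overline R_b$. Let $\overline S\subset S$ be the space of forms pulled back
from $\pn2$, and put $\overline\sK=\sK\cap(\overline S\otimes\sO)$. The
quotient $\sK/\overline\sK$ is a subsheaf of a trivial bundle. So, by Lemma
(\ref{Degree}), $\overline\sK$ has corank at most $\rho$ in
$\overline S\otimes\sO$, and $\deg\overline\sK\ge-(\rho+1)\sigma$.

The forms in $\overline S$ vanishing on the fibers of $\overline R$ make up a
subbundle $\sI\cong\sO(-\sigma)^M$, where $M=\binom{d-k+2}2$. The subsheaf
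$\overline\sK\cap\sI$ has rank at least $M-\rho$, and hence degree at most
$-(M-\rho)\sigma$. Therefore $\sJ:=\overline\sK/(\overline\sK\cap\sI)$
satisfies
\begin{equation}\label{Jlower}
\deg\sJ\ge(M-2\rho-1)\sigma .
\end{equation}

\medskip\noindent{\em Step 2. The motion of the intersection points.}
Consider those components of $\{(b,x):x\in R_b,\ F_b(x)=0\}$ which dominate
$B$ and whose general point projects to a smooth point of $\overline R_b$.
Let $\sD_i$ be their normalizations. We may assume that each $\sD_i\to T$ is
smooth with connected fibers, and that $q_i:\sD_i\to B$ is finite. Let $D_i$
be the fiber over $t$, let $g_i$ be its genus, and write
$$H\cdot D_i=\sigma\eta_i,\qquad A\cdot D_i=k\gamma_i .$$
The $D_i$ are birational to distinct components of a divisor in $|dH|$ on $R$.
So $\sum\eta_i\le d$ and $\sum\gamma_i\le d$. At most $k(k-1)<c$ points of
$R_b$ lie over singular points of $\overline R_b$. Hence $C$ is one of the
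$D_i$, say $D_1$.

Fix a projection $\pn2\dashrightarrow\pn1$ from a general point. After
shrinking $T$ it induces morphisms $\xi_i:\sD_i\to\pn1$, and for general $b$
it is unramified on $R_b$ at the points of the $\sD_i$. Along $D_i$, the
inverse of $dq_i$ has poles bounded by the ramification divisor of
$D_i\to\pn1$, whose class is $K_{D_i}+2A$. Thus $d\xi_i\circ(dq_i)^{-1}$
defines a map of sheaves on all of $\pn1$,
$$\ker d\varphi\longrightarrow\sE_i:=q_{i*}\sO_{D_i}(K_{D_i}+2A+2H).$$

Let us interpret these maps at a general point $b$. A vector
$\theta\in\ker d\varphi$ is tangent to an arc along which $R_b$ is constant.
Along this arc the zeros of $F_b$ on the normalization of $R_b$ keep their
multiplicities, and those lying over singular points of $\overline R_b$ do not
move. Put $G=dF(\theta)$. At a zero $z=p$ of multiplicity $m$, in a local
coordinate $z$, the polar part of $G/F$ is $-m\,\theta(p)/(z-p)$. It follows
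that the image of $\theta$ in $\bigoplus\sE_i$ depends only on $G|_{R_b}$.
It vanishes if and only if $G/F$ is constant on each component of $R_b$.

Let $E$ be the normalization of a general hyperplane section of $R$. It is
irreducible, since $\sigma>0$. For general $b\in\pn1$ it meets every component
of $R_b$, at points where $F\ne0$. So the constants above are detected by
restricting $G$ to $E$. With $q_E:E\to\pn1$ the projection, we obtain an
injection
$$\sJ\longrightarrow q_{E*}\sO_E(dH)\oplus\bigoplus\sE_i .$$
By (\ref{Bundles}), 1) and the Riemann--Roch theorem,
\begin{equation}\label{Jupper}
\deg\sJ\le d\sigma+\sum_i(g_i-1+A\cdot D_i+2H\cdot D_i).
\end{equation}

\medskip\noindent{\em Step 3. The numerical contradiction.}
By Lemma (\ref{Genus}), the $i$-th summand in (\ref{Jupper}) is at most
$$\frac\sigma2\left(2\gamma_i\eta_i-\gamma_i^2+(k+1)\eta_i+k\gamma_i\right).$$
We have $2M\ge d^2-(2k-3)d$. So (\ref{Jlower}) and (\ref{Jupper}) give
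\begin{equation}\label{defect}
\Delta:=d^2-\sum_i(2\gamma_i\eta_i-\gamma_i^2)\le4kd+4\rho+2<12kd .
\end{equation}

Write $\eta=\eta_1>0$ and $\gamma=\gamma_1=c/k$, so that
$2k\le\gamma\le d/2$. Lemmas (\ref{Genus}) and (\ref{Cover}), applied to $C$,
give
$$0<(r-k)\eta\le\gamma(2\eta+k-\gamma)\le(\eta+k/2)^2 .$$
In particular $2\eta>\gamma-k\ge k$. The last term is then at most
$\eta(\eta+3k/2)$, and so $\eta\ge r-5k/2\ge17k$.

Since
$\sum_{i\ge2}(2\gamma_i\eta_i-\gamma_i^2)\le\sum_{i\ge2}\eta_i^2\le(d-\eta)^2$,
we have
$$\Delta\ge2\eta(d-\eta)+(\eta-\gamma)^2 .$$
If $\eta\le d/2$, this gives $\Delta\ge\eta d\ge17kd$. If $\eta>d/2$, it gives
$$\Delta\ge2\eta(d-\eta)+(\eta-d/2)^2=\frac{d^2}4+\eta(d-\eta)\ge12kd,$$
because $d\ge c\ge48k$. Both cases contradict (\ref{defect}).\qed

\section{The linear case}\label{Linear}

In this section and the next we assume that $r\ge2$ and that the general set
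$\Gamma_b$ lies on a line $\ell_b$.

\begin{para}{The ruled surface}\label{Ruled}
Let $\varphi$ be the map $b\mapsto\ell_b$ to the Grassmannian of lines. On
$\pn1$ it gives a rank two subbundle $U\subset V\otimes\sO$ of degree
$-\sigma<0$. The lines form a smooth ruled surface $\pi:R\to\pn1$ with
$H^2=\sigma$ and $K_R=-2H+(\sigma-2)A$. The bundle $V/U$ is spanned and has
degree $\sigma$. Let $\alpha\le\sigma$ be the largest degree of a line bundle
in its splitting.

The form $F$ does not vanish identically on $R$. Write its divisor as the sum
of $\sum m_iD_i$ and $w\sigma$ fibers, where the $D_i$ are distinct integral
curves dominating $\pn1$. Put $c_i=A\cdot D_i$ and $\eta_i=H\cdot D_i/\sigma$.
Then
$$\sum m_ic_i=d,\qquad w+\sum m_i\eta_i=d .$$
Number the curves so that $c_1$ is the largest of the $c_i$, and set
$$e:=d-c_1,\qquad
\Theta:=c_1w+\sum_i\bigl(m_i(c_1+1)-c_i-1\bigr)\eta_i .$$
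Every term of $\Theta$ is nonnegative.

The equation of $D_i$ spans a line subbundle
$\Lambda_i\subset{\rm Sym}^{c_i}U^*$ of degree $(c_i-\eta_i)\sigma$. Put
$$\sN_i:=\pi_*\sO_{D_i}(D_i)=\Lambda_i^*\otimes({\rm Sym}^{c_i}U^*/\Lambda_i).$$
This bundle has rank $c_i$ and degree $(c_i+1)(\eta_i-c_i/2)\sigma$. By
adjunction, $h^1(\sN_i(\sigma-1))=h^1(\omega_{D_i}(2H+A))=0$. So
$\sN_i(\sigma)$ is spanned.
\end{para}

\begin{prop}\label{Inequality}
With the notation of {\rm(\ref{Ruled})},
\begin{equation}\label{basic}
\binom{e+1}2+\Theta+\sum_{i\ge2}\binom{c_i}2<2n+2 .
\end{equation}
\end{prop}
\proof By Lemma (\ref{Degree}), $\sK$ has corank at most $n$ and degree
greater than $-(n+2)\sigma$. Let $\sI$ be the kernel of
$S\otimes\sO\to{\rm Sym}^dU^*$, and let $\sJ$ be the image of $\sK$ under this
map. The bundle $\sI$ has degree $-\binom{d+1}2\sigma$. It is a quotient of
$(V/U)^*\otimes{\rm Sym}^{d-1}V^*$, so $\sI(\alpha)$ is spanned. If
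$\sK\cap\sI$ has corank $\beta$ in $\sI$, then by (\ref{Bundles})
$$\deg(\sK\cap\sI)\le-\binom{d+1}2\sigma+\beta\alpha .$$

We may assume that each $D_i$ belongs to a family over $T$. This family lifts
$\varphi$ to a morphism from $B$ to the space of divisors of degree $c_i$ on
lines. The relative tangent bundle of that space over the Grassmannian pulls
back to $\sN_i$. Differentiating, we get a map
$\ker d\varphi\to\bigoplus\sN_i$. At a general point $b$, let $f_i$ be the
equation of $D_i$ on $\ell_b$. For $\theta\in\ker d\varphi$ and
$G=dF(\theta)$ we have, on $\ell_b$,
$$G/F=\mbox{constant}+\sum m_i\,\theta(f_i)/f_i .$$
By the uniqueness of partial fractions, our map descends to
$\sJ\to\bigoplus\sN_i$, and the kernel of the latter lies in the line
subbundle of ${\rm Sym}^dU^*$ generically spanned by $F$. That subbundle has
degree $w\sigma$. Let $a$ be the corank of the image of $\sJ$ in
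$\bigoplus\sN_i$. By (\ref{Bundles}),
\begin{equation}\label{Jlinear}
\deg\sJ\le w\sigma+\sum\deg\sN_i+a\sigma .
\end{equation}
Since $\sJ$ has rank at most $1+\sum c_i-a$, the bound on the corank of $\sK$
gives
\begin{equation}\label{ranks}
a+\beta\le n-d+\sum_ic_i=n-e+\sum_{i\ge2}c_i .
\end{equation}

Now add the two degree estimates and divide by $\sigma$. In view of the
identities
$$w+\sum(c_i+1)\eta_i=(c_1+1)d-\Theta,\qquad
(c_1+1)d-\binom{c_1+1}2-\binom{d+1}2=-\binom e2,$$
the result is
\begin{equation}\label{fine}
\binom e2+\Theta+\sum_{i\ge2}\binom{c_i+1}2<n+2+a+\frac{\beta\alpha}\sigma .
\end{equation}
Together with $\alpha\le\sigma$ and (\ref{ranks}), this yields
(\ref{basic}).\qed

\begin{theorem}\label{Almost}
The curve $C$ is the normalization of $D_1$, and $\eta_1>r$. In particular
$c=d-e$, where $\binom{e+1}2\le2n+1$.
\end{theorem}
\proof The bound on $e$ follows from (\ref{basic}). The curve $C$ is the
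normalization of some $D_j$, with $c_j=c$. Adjunction on $R$ and Lemma
(\ref{Cover}) give
$$r\eta_j\sigma\le2g(C)-2\le(c-1)(2\eta_j-c)\sigma-2c .$$
Hence $2\eta_j>c$ and $r\eta_j<(\eta_j-\frac12)^2<\eta_j^2$. So $\eta_j>r$.

Suppose that $j\ne1$. Then $c_j\le e$, and
$\Theta\ge(c_1-c_j)\eta_j\ge r(d-2e)$. Using $d=n+r+2$, $r\ge2$ and
$n\ge(e^2+e-2)/4$, we find
\begin{align*}
\binom{e+1}2+\Theta-2n-2&\ge(r-2)n+r(r+2-2e)+\binom{e+1}2-2\\
&\ge r\Bigl(r+\frac{e^2-7e+6}4\Bigr)-1\ \ge\ r\Bigl(r-\frac32\Bigr)-1\ \ge\ 0 .
\end{align*}
This contradicts (\ref{basic}).\qed

\section{The linear case in the exceptional dimensions}\label{Exceptional}

We keep the assumptions and notation of \S\ref{Linear}.

\begin{theorem}\label{Border}
The case $\binom{e+1}2=2n+1$ is impossible. Hence $c\ge d-e(n)$.
\end{theorem}
\proof Assume that equality holds. Since $n\ge2$, we have $e\ge5$, $n\ge7$
and $n+1-e\ge3$.

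\medskip\noindent{\em Step 1. The residual intersection is a single point.}
By (\ref{basic}), $\Theta<1$ and $c_i=1$ for $i\ge2$. Since $\eta_1>r$, we
also have $m_1=1$. As $c_1=c\ge4$, it follows that
$$w+\sum_{i\ge2}m_i\eta_i\le\Theta<1 .$$
Two distinct sections $D_i$, $D_j$ would satisfy
$0\le D_i\cdot D_j=(\eta_i+\eta_j-1)\sigma$. So there is exactly one, $D_2$,
and $m_2=e$. Let $x_b\in\ell_b$ be the corresponding point, and put
$h=\eta_2\sigma$. The points $x_b$ define a line subbundle $L\subset U$ of
degree $-h$.

\medskip\noindent{\em Step 2. A sharper inequality.}
We have $\eta_1=d-w-e\eta_2>d-1\ge c_1$. So $\deg\Lambda_1<0$, and $\sN_1$ is
spanned. The stabilizer of $\ell_b$ in $GL(V)$ moves $x_b$, so $\sJ$ maps
nontrivially to the line bundle $\sN_2$. Hence $\sN_1$ maps generically onto
the cokernel of $\sJ\to\sN_1\oplus\sN_2$, and this cokernel has nonnegative
degree. We may therefore delete the term involving $a$ from (\ref{Jlinear}),
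and so from (\ref{fine}).

Put $\tau=\sigma-\alpha$. By (\ref{ranks}), $\beta\le n+1-e$. Thus
(\ref{fine}) becomes $\Theta+(n+1-e)\tau/\sigma<1$. Moreover
$\Theta\ge(e(c+1)-2)\eta_2\ge d\eta_2$. We conclude that
\begin{equation}\label{fast}
\sigma>(n+1-e)\tau+dh .
\end{equation}

\medskip\noindent{\em Step 3. The planes.}
By (\ref{fast}) we have $\tau<\alpha$. So $V/U$ has a unique line subbundle of
degree $\alpha$. Its preimage $W\subset V\otimes\sO$ has rank three and degree
$-\tau$. As $t$ varies we obtain an equivariant family of planes
$\Pi_b\supset\ell_b$. Let $\mu$ be the multiplicity of $X_{F_b}\cap\Pi_b$ at
$x_b$ for general $b$. Then $\mu\le e$.

Pointed planes in $\pn{n+1}$ depend on $3n-1$ parameters, and multiplicity $e$
imposes $\binom{e+1}2=2n+1$ independent linear conditions on $F$. So the plane
sections having a point of multiplicity $e$ sweep out a subset of $\sX$ of
dimension at most $\dim S+n-1$. Our plane sections contain the sets
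$\Gamma_b$, which sweep out $\sX$. Hence $\mu<e$.

The leading form of $F|_{\Pi_b}$ at $x_b$ is a nonzero section of
${\rm Sym}^\mu(W/L)^*\otimes(L^*)^{d-\mu}$ on $\pn1$. It defines an effective
divisor on the ruled surface whose fiber over $b$ is the pencil of lines
through $x_b$ in $\Pi_b$. The Pl\"ucker class $H'$ on this surface is nef,
with $H'^2=\tau+h$, and the divisor has class $\mu H'+(d-2\mu)hA$. Since
$\mu<e$, the divisor contains the section $b\mapsto\ell_b$, which has
$H'$-degree $\sigma$. Therefore
\begin{equation}\label{slow}
\sigma\le\mu\tau+(d-\mu)h .
\end{equation}
Comparing with (\ref{fast}) gives $n+2-e\le\mu\le e-1$. As $4n=e^2+e-2$, this
implies $(e-2)(e-5)\le0$. Thus $e=5$, $n=7$ and $\mu=4$.

\medskip\noindent{\em Step 4. Dimension seven.}
Apply Lemma (\ref{Degree}) to the map $\psi:b\mapsto(x_b,\ell_b,\Pi_b)$ into
the flag variety $Y$, of dimension $21$. The resulting sheaf
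$\sK'\subset S\otimes\sO$ has corank at most $14$. The line bundles $L^*$,
$(U/L)^*$ and $(W/U)^*$ have degrees $h$, $\sigma-h$ and $\tau-\sigma$. Hence
$$\deg\psi^*T_Y=9\tau+2(h-\tau+\sigma)=2\sigma+7\tau+2h .$$

Let $\sE\subset S\otimes\sO$ be the subbundle of forms that vanish at $x_b$ to
order at least $4$ on $\Pi_b$ and to order at least $5$ on $\ell_b$. It is
pulled back from $Y$, and its fiber at $b$ contains $F_b$ for all $b\in B$.
So $\sK'\subset\sE$. Take coordinates $u,v$ on $\Pi_b$ centered at $x_b$, with
$\ell_b=\{v=0\}$. The quotient by $\sE$ is filtered by eleven line bundles,
corresponding to $u^4$ and to the monomials $u^iv^j$ with $i+j\le3$. The one
corresponding to $u^iv^j$ has degree $(d-i-j)h+i(\sigma-h)+j(\tau-\sigma)$.
Hence $\sK'$ has corank at most $3$ in $\sE$, and
$$\deg\sE=-4\sigma-10\tau-(11d-38)h .$$

The fiber of $\sE$ is the degree $d$ part of the ideal
$I_{\Pi_b}+I_{\ell_b}I_{x_b}^3+I_{x_b}^5$. The bundles of linear forms
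vanishing on $\Pi_b$, $\ell_b$ and $x_b$ become spanned after twisting by
$\tau$, $\alpha$ and $h$ respectively. Since $\tau<\alpha$, the bundle
$\sE(\alpha+5h)$ is spanned. By Lemma (\ref{Degree}) and (\ref{Bundles}),
$$0<\deg\psi^*T_Y+\deg\sE+3(\alpha+5h)=\sigma-6\tau-(11d-55)h .$$
As $d\ge11$, this contradicts (\ref{slow}) with $\mu=4$.\qed

We can now assemble the main result.

\begin{theorem}\label{Main}
Let $X\subset\pn{n+1}$ be a very general hypersurface of dimension $n\ge2$ and
degree $d\ge n+2$. Then
$$\min\left\{d-e(n),\ \frac{(d-n-2)^2}{25}\right\}\le\cg(X)\le d-e(n).$$
If $d\ge2n$ or $d-5\sqrt d\ge n+2$, then
$$\cg(X)=d-\left\lfloor\frac{\sqrt{16n+1}-1}{2}\right\rfloor .$$
\end{theorem}
\proof The upper bound is Proposition (\ref{Upper}). Suppose that
$c=\cg(X)<d-e(n)$. It is enough to show that $d<2n$ and $25c>r^2$, since
$d-5\sqrt d\ge n+2$ means that $r^2\ge25d$.

By Lemma (\ref{Cover}) and (\ref{CB}), $c\ge r+2=d-n$. So $e(n)<n$, which
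forces $n\ge4$. If $d\ge2n$, then $r\ge2$ and $c\le d-3\le2r+1$, so the
general $\Gamma_b$ is collinear by (\ref{CB}). If $d<2n$ and $25c\le r^2$,
then $r>25$, and the general $\Gamma_b$ is collinear by Theorem
(\ref{Collinear}). In either case Theorem (\ref{Border}) gives $c\ge d-e(n)$,
a contradiction.\qed

\end{document}
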